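\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\allowdisplaybreaks[4]

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}

\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\dv}{\dot{\sigma^2}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\title{Sharp non-asymptotic bounds for Gaussian fluid queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Consider a fluid queue that is drained at rate $c>0$ and fed by a centered Gaussian process with stationary increments and variance function $\sigma^2$. The probability that its stationary content exceeds $u$ is commonly approximated by
\[
e^{-m^2(u)/2},\qquad m(u)=\min_{t>0}\frac{u+ct}{\sigma(t)},
\]
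and simulations have long suggested that this approximation is an upper bound. We prove that it is one, for all $u$ and $c$, whenever the derivative of $\sigma^2$ is concave. This covers fractional Brownian motion with $H\ge1/2$ and integrated stationary processes with decreasing covariance. Under the same condition the loss rate of a buffer of size $K$ is at most $c/(e^{m^2(K)/2}-1)$. Both inequalities are reversed if the derivative of $\sigma^2$ is convex, and both are equalities for Brownian motion. Positive correlation of the input alone is not sufficient. We also obtain explicit bounds for the transient queue and for the speed of convergence to stationarity. The proofs rest on an exact balance equation for the content and the age of the current busy period.

\section{Introduction}

Gaussian processes are a standard model for the traffic on a link shared by many sources. They arise from central limit theorems, they are specified by a variance function that can be estimated from data, and they allow for long-range dependence; see \cite{Man07}.

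Let $X$ be a centered Gaussian process with stationary increments and variance function $\sigma^2$, and let $c>0$ be the service rate in excess of the mean input rate. The queue with initial content $x\ge0$ and its stationary version are
\begin{align}
Q(t)&=\max\Big(x+X(t)-ct,\ \sup_{0\le s\le t}\big(X(t)-X(s)-c(t-s)\big)\Big),\label{eq.Q}\\
Q^*(t)&=\sup_{s\le t}\big(X(t)-X(s)-c(t-s)\big).\label{eq.Qs}
\end{align}
The basic quantities of interest are the overflow probabilities
\[
\widehat\pi(u)=\pk{Q^*(0)>u},\qquad \pi_{x,T}(u)=\pk{Q(T)>u}.
\]

Outside the Brownian case, most of what is known about them is asymptotic. Exact asymptotics of $\widehat\pi(u)$ as $u\to\infty$ were found in \cite{HP99,Deb02,Die05}, and the many-sources regime was treated in \cite{DM03}. D\c{e}bicki and Liu \cite{DL18} obtained the exact asymptotics of $\pi_{x,T_u}(u)$. These results contain Pickands or Piterbarg constants, and they give no guarantee at any fixed level. The lack of accurate bounds at small and moderate levels is pointed out in \cite{MNG09}.

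In applications one uses instead the \emph{maximum variance approximation}
\begin{equation}\label{eq.mva}
\widehat\pi(u)\approx e^{-m^2(u)/2},\qquad m(u)=\min_{t>0}\frac{u+ct}{\sigma(t)} .
\end{equation}
It underlies Norros' dimensioning formula for fractional Brownian traffic \cite{Nor94,Nor95}. Choe and Shroff \cite{CS98,CS99} proved that it is an asymptotic upper bound for a class of short-range dependent inputs. Their numerical work, and that of Addie, Mannersalo and Norros \cite{AMN02,MN02}, suggested that it is an upper bound at \emph{every} level. Some restriction is needed, because by \cite{HP99} this fails at high levels for fractional Brownian motion with $H<1/2$. To our knowledge the question has remained open even for fractional Brownian motion with $H>1/2$. The rigorous finite-level bounds are weaker. Borell's inequality loses a factor exponential in $m(u)$, and union bounds carry an additional prefactor \cite{RF12}. See also \cite{DMR98} for comparisons with time-changed Brownian motion and \cite{BDM21} for bounds on the mean. For the loss rate $\ell(K)$ of a finite buffer of size $K$, an approximation based on \eqref{eq.mva} was proposed, and justified on the logarithmic scale, in \cite{KS01}.

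We prove that if the derivative $\dv$ of $\sigma^2$ is concave, that is, if the covariance of the input rate decreases with the lag, then for all $u,K,c>0$
\begin{equation}\label{eq.intro}
\widehat\pi(u)\le e^{-m^2(u)/2},\qquad \ell(K)\le\frac{c}{e^{m^2(K)/2}-1}.
\end{equation}
If $\dv$ is convex, both inequalities are reversed. Thus the classical formulas for Brownian input, once written in terms of $m$, are extremal in both classes. In particular, Norros' formula is a guarantee for every $H\ge1/2$. We also show that the first inequality in \eqref{eq.intro} can fail by an arbitrarily large factor for inputs whose correlations are nonnegative but not monotone.

The proofs do not use the double sum method. Let $\tau$ be the age of the busy period in progress at time $0$. We show that the hazard rate of $Q^*(0)$ at $u$ is exactly
\begin{equation}\label{eq.haz}
\frac{2c}{\E{\dv(\tau)\mid Q^*(0)=u}} .
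\end{equation}
For fractional Brownian motion, self-similarity suggests that $\E{\tau\mid Q^*(0)=u}$ equals the minimizer $t_u$ in \eqref{eq.mva}. By Jensen's inequality \eqref{eq.haz} is then at least $2c/\dv(t_u)$, which is the derivative of $m^2(u)/2$. For a general input there is no scaling. We replace it by moving $u$ and $c$ together, along a curve on which Jensen's inequality closes into a linear differential inequality.

Two of the tools have close precedents. Gaussian integration by parts was applied to first passage times by Decreusefond and Nualart \cite{DN08}. The link between the location of a maximum and its derivative with respect to the drift is exploited in \cite{Pim14}.

Section \ref{s.model} describes the model and states the balance equation. Section \ref{s.main} contains the main results, and Section \ref{s.conv} applies them to the speed of convergence to stationarity. Lemmas are collected in Section \ref{s.aux} and the proofs are completed in Section \ref{s.proofs}.

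\section{Model description and preliminary results}\label{s.model}

Throughout, $\{X(t),t\in\mathbb R\}$ is a centered Gaussian process with continuous paths, stationary increments and $X(0)=0$, which satisfies the following two conditions.

\smallskip
\noindent{\bf AI}: $\sigma^2$ is positive and continuously differentiable on $(0,\infty)$.\\
{\bf AII}: There are $\gamma\in(0,1/2]$ and $C<\infty$ such that $|\dv(t)|\le C(t^{2\gamma-1}+t^{1-2\gamma})$ for $t>0$.
\smallskip

The bounds require one of two shape conditions.

\smallskip
\noindent{\bf C1}: $\dv$ is concave on $(0,\infty)$.\\
{\bf C2}: $\dv$ is convex on $(0,\infty)$.
\smallskip

Under {\bf C1}, positivity of $\sigma^2$ forces $\dv$ to be positive and nondecreasing. Under {\bf C2}, $\dv$ is nonincreasing by {\bf AII}, and hence nonnegative.

Fractional Brownian motion, $\sigma^2(t)=t^{2H}$, satisfies {\bf C1} if $H\ge1/2$ and {\bf C2} if $H\le1/2$. If $X$ is the integral of a stationary process with covariance $R$, then $\dv(t)=2\int_0^tR(s)ds$. In this case {\bf C1} says that $R$ is nonincreasing, and {\bf AII} holds when $R$ decays at least like some negative power. Examples are the integrated Ornstein--Uhlenbeck process and the Gaussian counterparts of finite reversible Markov sources and of M/G/$\infty$ sources. Each of the two classes is closed under superposition of independent inputs.

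We write $\Psi$ for the tail of a standard normal variable $N$, and put
\[
m(u,t)=\frac{u+ct}{\sigma(t)},\qquad m(u)=\min_{t>0}m(u,t),\qquad u>0 .
\]
The minimum is attained, since $\sigma(t)=o(t)$ as $t\to\infty$.

Next we introduce the queue with a buffer of size $K\in(0,\infty]$. With $Z(t)=X(t)-ct$, its stationary content is
\begin{equation}\label{eq.QK}
Q_K(t)=\sup_{s\ge0}\min\Big(Z(t)-Z(t-s),\ K+\min_{0\le r\le s}\big(Z(t)-Z(t-r)\big)\Big).
\end{equation}
This is the explicit formula for reflection at $0$ and $K$ \cite{KLRS07,AM09}, started in the infinite past. Thus $Q_K$ takes values in $[0,K]$ and
\begin{equation}\label{eq.sk}
Q_K(t)=Q_K(0)+Z(t)+L(t)-U(t),
\end{equation}
where $L$ and $U$ are continuous, nondecreasing and zero at $0$. The process $L$ grows only when $Q_K=0$, and the lost work $U$ grows only when $Q_K=K$. The \emph{loss rate} is $\ell(K)=\E{U(1)}$. For $K=\infty$ we have $Q_\infty=Q^*$ and $\ell(\infty)=0$. Let
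\[
\tau=\inf\{s\ge0:\ Q_K(-s)\in\{0,K\}\}
\]
be the time since the buffer was last empty or full.

All our results follow from the next identity, which needs neither {\bf C1} nor {\bf C2}.

\begin{theo}\label{t.bal}
Let $K\in(0,\infty]$. For every smooth $\phi$ with compact support in $(0,K)$,
\begin{equation}\label{eq.bal}
\E{\phi(Q_K(0))\,\dv(\tau)}=2\int_0^K\phi(u)\big(c\,\pk{Q_K(0)>u}+\ell(K)\big)\,du .
\end{equation}
\end{theo}

If $\dv>0$, it follows that the law of $Q_K(0)$ has a density $p$ on $(0,K)$, and that
\[
\tfrac12\,p(u)\,\E{\dv(\tau)\mid Q_K(0)=u}=c\,\pk{Q_K(0)>u}+\ell(K)\qquad\text{for a.e. }u\in(0,K).
\]
For $K=\infty$ this is \eqref{eq.haz}. For Brownian input it is the stationary forward equation.

\section{Main results}\label{s.main}

\subsection{Infinite buffer}\ \smallskip

\noindent$\diamond$ \underline{Stationary queue.}

\begin{theo}\label{t.main}
Let $u>0$ and $c>0$.\\
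i) If {\bf C1} holds, then
\[
\Psi(m(u))\le\widehat\pi(u)\le e^{-m^2(u)/2}.
\]
ii) If {\bf C2} holds, then
\[
\widehat\pi(u)\ge e^{-m^2(u)/2}.
\]
\end{theo}

The lower bound in i) is the classical one-point bound \cite{Nor94}. The two sides of i) differ by a factor of at most $\sqrt{2\pi}(1+m(u))$. Brownian motion satisfies both {\bf C1} and {\bf C2}, so neither exponential bound can be improved by a constant factor within its class.

Under {\bf C1} and for $\varepsilon<1/2$, the smallest service rate $c_\varepsilon$ for which $\widehat\pi(u)\le\varepsilon$ therefore satisfies
\[
\sup_{t>0}\frac{\Psi^{-1}(\varepsilon)\,\sigma(t)-u}{t}\le c_\varepsilon\le\sup_{t>0}\frac{\sqrt{2\ln(1/\varepsilon)}\,\sigma(t)-u}{t}.
\]
For $\varepsilon=10^{-6}$ the two coefficients of $\sigma(t)$ are about $4.75$ and $5.26$. For fractional Brownian input the right-hand side is Norros' formula \cite{Nor95}. In that case more is true.

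\begin{coro}\label{c.fbm}
Let $\sigma^2(t)=t^{2H}$ and $\kappa=H^H(1-H)^{1-H}$. The function
\[
u\mapsto\widehat\pi(u)\exp\Big(\frac{c^{2H}u^{2-2H}}{2\kappa^2}\Big),\qquad u>0,
\]
is nonincreasing and at most $1$ if $H\ge1/2$, and nondecreasing and at least $1$ if $H\le1/2$. For $H\ge1/2$ and $p>0$,
\[
\E{Q^*(0)^p}\le\Big(\frac{2\kappa^2}{c^{2H}}\Big)^{\frac p{2-2H}}\,\Gamma\Big(1+\frac{p}{2-2H}\Big),
\]
and the reverse inequality holds for $H\le1/2$.
\end{coro}

By \cite{HP99}, the function in Corollary \ref{c.fbm} is of order $m(u)^{1/H-2}$ as $u\to\infty$. For $H\ne1/2$ our bounds thus miss the exact asymptotics by this power.

Condition {\bf C1} cannot be relaxed to nonnegative correlation of the increments, which is the same as convexity of $\sigma^2$.

\begin{prop}\label{p.cex}
There is an input satisfying {\bf AI--AII}, with $\sigma^2$ convex, such that $\widehat\pi(u)\,e^{m^2(u)/2}\to\infty$ as $u=c\to\infty$.
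\end{prop}

\noindent$\diamond$ \underline{Transient queue.}
The upper bound of Theorem \ref{t.main} is a special case of the following maximal inequality.

\begin{theo}\label{t.convex}
Suppose that {\bf C1} holds. Let $I\subset(0,\infty)$ be an interval and let $b:I\to(0,\infty)$ be continuous and convex. Then
\[
\pk{X(t)>b(t)\ \text{for some } t\in I}\le\exp\Big(-\inf_{t\in I}\frac{b^2(t)}{2\sigma^2(t)}\Big).
\]
\end{theo}

It yields a counterpart of the asymptotics of \cite{DL18} that is valid for all values of the parameters.

\begin{coro}\label{c.trans}
Suppose that {\bf C1} holds. For $u,T>0$ and $x\ge0$ put $m_T=\min_{0<t\le T}m(u,t)$. Then $\pi_{0,T}(u)\le e^{-m_T^2/2}$, and
\[
\max\Big(\Psi(m_T),\Psi\Big(\frac{u-x+cT}{\sigma(T)}\Big)\Big)\le\pi_{x,T}(u)\le e^{-m_T^2/2}+\Psi\Big(\frac{u-x+cT}{\sigma(T)}\Big).
\]
\end{coro}

\subsection{Finite buffer}

\begin{theo}\label{t.loss}
Let $K\in(0,\infty)$ and $c>0$.\\
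i) If {\bf C1} holds, then
\[
\frac{c}{m(K)}\,\E{(N-m(K))^+}\le\ell(K)\le\frac{c}{e^{m^2(K)/2}-1}.
\]
ii) If {\bf C2} holds, then
\[
\ell(K)\ge\frac{c}{e^{m^2(K)/2}-1}.
\]
\end{theo}

For standard Brownian input we recover the exact value $\ell(K)=c/(e^{2cK}-1)$. The elementary lower bound in i) shows that the upper bound is accurate up to a factor $O(m^3(K))$ as $m(K)\to\infty$.

\begin{remark}\label{r.maj}\rm
Suppose that {\bf C1} fails, but that $\dv\le w$ for some positive concave function $w$ on $(0,\infty)$ with $w(t)=o(t)$ as $t\to\infty$. Then the upper bounds in Theorems \ref{t.main}, \ref{t.convex} and \ref{t.loss} remain true with $\sigma^2(t)$ replaced by $V(t)=\int_0^tw(s)ds$. We prove them in this form.
\end{remark}

\section{Speed of convergence to stationarity}\label{s.conv}

In this section $Q$ and $Q^*$ are driven by the same input.

\begin{prop}\label{p.conv}
Suppose that {\bf C1} holds and let $T>0$.\\
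i) For every $x\ge0$,
\[
\pk{Q(t)\ne Q^*(t)\ \text{for some }t\ge T}\le\exp\Big(-\frac{c^2T^2}{2\sigma^2(T)}\Big)+\Psi\Big(\frac{cT-x}{\sigma(T)}\Big).
\]
The last term can be omitted if $x=0$.\\
ii) For every $u>0$,
\[
0\le\widehat\pi(u)-\pi_{0,T}(u)\le\exp\Big(-\frac12\inf_{t\ge T}m^2(u,t)\Big).
\]
\end{prop}

Part i) bounds the total variation distance between the laws of $Q$ and $Q^*$ on $[T,\infty)$. For fractional Brownian input with $H\ge1/2$, $c=1$ and $x=0$, the bound is $\exp(-T^{2-2H}/2)$ for every $T$. Mandjes, Norros and Glynn \cite{MNG09} showed that the Kolmogorov distance between the laws of $Q(T)$ and $Q^*(T)$ is $\exp(-(\vartheta+o(1))T^{2-2H})$ for a constant $\vartheta\ge1/2$. The power of $T$ in our bound is therefore the correct one.

\section{Auxiliary lemmas}\label{s.aux}

We use the following notation.
\begin{itemize}
\item $Y_c(s)=-X(-s)-cs$, $s\ge0$, is the net input over $[-s,0]$. The process $\{-X(-s),s\ge0\}$ has the same law as $\{X(s),s\ge0\}$.
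\item $\Lambda(y)=\sup_{s\ge0}\min\big(y(s),K+\min_{[0,s]}y\big)$, so that $Q_K(0)=\Lambda(Y_c)$.
\item $S_c=\sup\{s\ge0:Y_c(s)\ge0\}$.
\item $\|X\|_t=\sup_{|s|\le t}|X(s)|$.
\item $Q_{K,c}$ and $\ell(K,c)$ are written when the service rate varies.
\item $C$ is a constant that may change from line to line.
\end{itemize}
If $y$ and $y'$ are continuous, vanish at $0$ and are negative on $(S,\infty)$, then times $s>S$ do not contribute to $\Lambda$. Hence
\begin{equation}\label{eq.lip}
|\Lambda(y)-\Lambda(y')|\le\max_{[0,S]}|y-y'| .
\end{equation}
We also use the following elementary consequence of \eqref{eq.sk}: \emph{on a time interval over which the oscillation of $Z$ is smaller than $K$, the content $Q_K$ cannot touch both $0$ and $K$.}

\begin{lem}\label{l.basic}
i) For all $\varepsilon>0$ and $k>0$, $\pk{\|X\|_t>\varepsilon}=O(t^k)$ as $t\downarrow0$.\\
ii) The variables $S_c$, $Q_K(0)$, $L(1)$ and $U(1)$ have finite moments of all orders, and $Y_c(s)/s\to-c$ a.s.\\
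iii) The loss rate $\ell(K,c)$ is nonincreasing in $c$.
\end{lem}

\noindent{\bf Proof.}
By {\bf AII}, $\sigma(t)\le C(t^\gamma+t^{1-\gamma})$. Dudley's entropy bound and the Borell--TIS inequality (see \cite{AT07}) give
\[
\pk{\|X\|_t\ge y}\le2\exp\Big(-\frac{y^2}{C(t^\gamma+t^{1-\gamma})^2}\Big),\qquad t,y>0 .
\]
This proves i). For $t\ge1$ it also gives
\[
\pk{S_c>t}\le\sum_{j\ge0}\pk{\|X\|_{2^{j+1}t}\ge c\,2^jt}\le Ce^{-t^{2\gamma}/C},
\]
and $\pk{Q_K(0)>t}\le\pk{S_c>t}+\pk{\|X\|_t>t}$. Since $c>0$ is arbitrary and $X$ is symmetric, $X(-s)/s\to0$ a.s.

If $K=\infty$, then $U=0$ and $L(1)\le\|X\|_1+c$. Let $K<\infty$. The H\"older norm $\Xi$ of $Z$ of order $\gamma/2$ on $[0,1]$ has all moments. We can split $[0,1]$ into at most $C(1+\Xi)^{2/\gamma}$ intervals, on each of which the oscillation of $Z$ is smaller than $K$. On each of them only one of $L$ and $U$ grows, and by at most $K$. This proves ii).

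For iii), let $K<\infty$ and $c'<c$, and mark the quantities with service rate $c'$ by a prime. By \eqref{eq.QK}, $D=Q_K'-Q_K\ge0$. By \eqref{eq.sk}, $D$ is continuous and locally of bounded variation, with
\[
dD=(c-c')\,dt+dL'-dL-dU'+dU .
\]
The measure $dD$ vanishes on $\{D=0\}$, which contains $\{Q_K=K\}$. On the latter set $dL=dL'=0$, and so $dU'\ge dU$ there. As $dU$ is carried by this set, $U'(1)\ge U(1)$.\QED

The next lemma identifies $\tau$ with the derivative of $\Lambda$. We need two known facts about a Gaussian process $G$ with continuous paths, not necessarily centered.
\begin{itemize}
\item If the index set is a $\sigma$-compact metric space and $\mathrm{Var}(G(s)-G(t))>0$ for $s\ne t$, then a.s. $G$ has at most one maximizer \cite[Lemma 2.6]{KP90}.
\item If the index set is a compact metric space and $\mathrm{Var}\,G(t)>0$ for all $t$, then $\max G$ has no atoms \cite{Ylv68}.
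\end{itemize}

\begin{lem}\label{l.der}
Fix $K\in(0,\infty]$ and $c>0$. Almost surely the following hold.\\
i) $\tau$ is the first time at which $Y_c$ hits $\{Q_K(0),Q_K(0)-K\}$, and $\tau\le S_c$.\\
ii) For every continuous $h$ with $h(0)=0$ and $h(s)=O(s)$ as $s\to\infty$,
\[
\frac{d}{dz}\Lambda(Y_c+zh)\Big|_{z=0}=h(\tau).
\]
\end{lem}

\noindent{\bf Proof.}
Write $Y=Y_c$. For $K<\infty$, let $\rho(y)$ be the first time $s$ at which $\max_{[0,s]}y-\min_{[0,s]}y=K$. The definition of $\Lambda$ gives
\begin{equation}\label{eq.rho}
\Lambda(y)=\max_{[0,\rho(y)]}y=K+\min_{[0,\rho(y)]}y .
\end{equation}
So, for finite or infinite $K$, the path $Y$ takes the value $Q_K(0)\ge0$ at some time, which is at most $S_c$. By \eqref{eq.sk}, $Q_K(-s)=Q_K(0)-Y(s)$ for $s\le\tau$. This proves i).

If a continuous $y$ has a unique maximizer $s_0$ on a compact interval $J$, then $z\mapsto\max_J(y+zh)$ has derivative $h(s_0)$ at $0$. Indeed, its increment lies between $zh(s_0)$ and $zh(s_z)$, where $s_z$ maximizes $y+zh$, and $s_z\to s_0$ as $z\to0$. For $K=\infty$ this proves ii): the maximizer of $Y$ is a.s. unique, and for small $z$ the supremum of $Y+zh$ is attained in a fixed compact interval.

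Let $K<\infty$. By {\bf AI} and the two facts above, a.s. $Y$ has a unique maximizer and a unique minimizer on $[0,r]$ for every rational $r$. Moreover, a.s. $\max_IY-\min_JY\ne K$ for all disjoint compact intervals $I,J$ with rational endpoints.

At time $\rho=\rho(Y)$ the path is at its running minimum or at its running maximum. Consider the first case. All maximizers of $Y$ on $[0,\rho]$ lie in $[0,r_1]$ for some rational $r_1<\rho$. So there is only one, and it equals $\tau$ by i) and \eqref{eq.rho}. Choose rationals with $r_1<r_2<\rho<r_3$ such that $Y<Y(\tau)$ on $[r_2,r_3]$. The difference $\max_{[0,r_1]}Y-\min_{[r_2,r_3]}Y$ is at least $K$, and hence larger than $K$. Thus $y=Y$ satisfies
\[
\max_{[0,r_2]}y-\min_{[0,r_2]}y<K<\max_{[0,r_2]}y-\min_{[r_2,r_3]}y,\qquad\max_{[r_2,r_3]}y<\max_{[0,r_2]}y .
\]
These strict inequalities persist for $y=Y+zh$ when $z$ is small. They imply $r_2<\rho(y)<r_3$, and then $\Lambda(y)=\max_{[0,r_2]}y$ by \eqref{eq.rho}. This gives ii).

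The second case is symmetric. There $\Lambda(Y+zh)=K+\min_{[0,r_2]}(Y+zh)$ for small $z$, and $\tau$ is the unique minimizer of $Y$ on $[0,r_2]$.\QED

\begin{lem}\label{l.slep}
Suppose that {\bf C2} holds. Then $\pk{\sup_{[0,t]}X>y}\ge2\Psi(y/\sigma(t))$ for $t,y>0$. Moreover, $\pk{Q_K(0)=K}=0$ for $K<\infty$.
\end{lem}

\noindent{\bf Proof.}
The function $\sigma^2$ is concave and nondecreasing. Hence $\mathrm{Cov}(X(s),X(s'))\le\sigma^2(s)$ for $0\le s\le s'$. The first claim follows from Slepian's inequality, by comparison with $W(\sigma^2(s))$ for a standard Brownian motion $W$. Letting $y\downarrow0$, we see that $X$ a.s. takes positive values arbitrarily close to time $0$. By symmetry, $Y_c$ a.s. takes negative values arbitrarily close to time $0$, which implies $\Lambda(Y_c)<K$.\QED

The last lemma is the core of the argument. It relies on Theorem \ref{t.bal}, whose proof uses only Lemmas \ref{l.basic} and \ref{l.der}. Fix $\theta>0$ and $t_0>0$, and consider two cases.
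\begin{itemize}
\item[(a)] $w$ is a positive concave function on $(0,\infty)$ with $w\ge\dv$.
\item[(b)] {\bf C2} holds, $w=\dv$ and $w(t_0)>0$.
\end{itemize}
In both cases put $V(t)=\int_0^tw(s)ds$ and
\begin{equation}\label{eq.curve}
c_t=\frac\theta2\,w(t),\qquad u_t=\theta\Big(V(t)-\frac t2\,w(t)\Big),\qquad0<t\le t_0 .
\end{equation}
These functions are locally Lipschitz, $c_t>0$ and $u_{0+}=0$. At every point $t$ where $w$ is differentiable,
\begin{equation}\label{eq.tan}
\dot u_t+\dot c_t\,s=\frac\theta2\big(w(t)+\dot w(t)(s-t)\big),\qquad s\ge0 .
\end{equation}
The right-hand side is $\theta/2$ times the tangent of $w$ at $t$. Taking $s=0$ we obtain the following. In case (a), $c_t$ is nondecreasing, and $u_t$ is nondecreasing and convex. In case (b), $c_t$ is nonincreasing and $u_t$ is strictly increasing.

\begin{lem}\label{l.key}
Let $K\in(0,\infty]$ and $r=\ell(K,c_{t_0})/c_{t_0}$. On the interval $\{t\in(0,t_0]:u_t<K\}$ define
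\[
F(t)=\big(\pk{Q_{K,c_t}(0)>u_t}+r\big)\,e^{\theta^2V(t)/2}.
\]
In case (a), $F$ is nonincreasing and $F\le1+r$. In case (b), $F$ is nondecreasing and $F\ge1+r$.
\end{lem}

\noindent{\bf Proof.}
Fix $t_1\le t_0$ and $\eta>0$ with $u_{t_1}+2\eta<K$. Let $g$ be smooth and nondecreasing, with $g=0$ on $(-\infty,\eta]$ and $g=1$ on $[2\eta,\infty)$. Put
\[
A(t)=\E{g(Q_{K,c_t}(0)-u_t)},\qquad0<t\le t_1 .
\]
By \eqref{eq.lip}, $|Q_{K,c}(0)-Q_{K,c'}(0)|\le|c-c'|\,S_{\min(c,c')}$, so $A$ is locally Lipschitz. Let $t$ be a point where $w$ is differentiable. Lemma \ref{l.der} with $h(s)=s$, dominated convergence and \eqref{eq.tan} give
\[
\dot A(t)=-\frac\theta2\,\E{g'(Q_{K,c_t}(0)-u_t)\big(w(t)+\dot w(t)(\tau-t)\big)},
\]
where $\tau$ refers to the service rate $c_t$. Theorem \ref{t.bal} with $\phi=g'(\cdot-u_t)$ gives
\[
\E{g'(Q_{K,c_t}(0)-u_t)\,\dv(\tau)}=2\big(c_tA(t)+\ell(K,c_t)\big).
\]

In case (a), the tangent of $w$ lies above $w$, and hence above $\dv$. Also $c_t\le c_{t_0}$, so Lemma \ref{l.basic} iii) gives $\ell(K,c_t)\ge\ell(K,c_{t_0})\ge rc_t$. Since $g'\ge0$, we conclude that for a.e. $t$
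\[
\dot A(t)\le-\theta c_t\,(A(t)+r)=-\frac{\theta^2}2\,w(t)\,(A(t)+r).
\]
Therefore $(A+r)e^{\theta^2V/2}$ is nonincreasing on $(0,t_1]$. In case (b), the tangent lies below $\dv$ and $c_t\ge c_{t_0}$, so all these inequalities are reversed. Letting $\eta\downarrow0$ proves the monotonicity of $F$.

In case (a), the bound $F\le1+r$ follows from $\limsup_{t\downarrow0}F(t)\le1+r$.

In case (b), it remains to show that $\pk{Q_{K,c_t}(0)>u_t}\to1$ as $t\downarrow0$. Note that $u_t+c_tt=\theta\sigma^2(t)\to0$. Suppose that $-X(-s)>\theta\sigma^2(t)$ for some $s\le t$. Then $Y_{c_t}(s)>u_t$. If in addition $\|X\|_t+\theta\sigma^2(t)<K$, then $K+\min_{[0,s]}Y_{c_t}>u_t$, and so $Q_{K,c_t}(0)>u_t$. By Lemma \ref{l.slep} the first event has probability at least $2\Psi(\theta\sigma(t))$, which tends to $1$. The probability of the second event also tends to $1$.\QED

\section{Proofs of main results}\label{s.proofs}

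\subsection{Proof of Theorem \ref{t.bal}}
Choose $\varepsilon>0$ such that $\phi$ is supported in $[\varepsilon,K-\varepsilon]$. Let $f$ satisfy $f''=\phi$ and $f=0$ on $(-\infty,\varepsilon]$, and put $a=\int\phi$. If $K<\infty$, then $f'=a$ on $[K-\varepsilon,\infty)$. Write $q=Q_K(0)$. For $\delta\in(0,1]$ we compute
\[
\Delta(\delta)=\E{f(q+Z(\delta))}-\E{f(q)}
\]
in two ways, first by stationarity and then by Gaussian integration by parts.

\smallskip
\noindent\underline{\it Stationarity.}
Let $\omega$ be the oscillation of $Z$ on $[0,\delta]$. We claim that
\begin{equation}\label{eq.path}
f(q+Z(\delta))=f(Q_K(\delta))+a\,U(\delta)\qquad\text{on }\{\omega<\varepsilon\}.
\end{equation}
On this event $Q_K$ touches at most one barrier during $[0,\delta]$, so there are three possibilities.
\begin{itemize}
\item If it touches none, then $q+Z(\delta)=Q_K(\delta)$ and $U(\delta)=0$.
\item If it touches $0$, then $U(\delta)=0$ and $q+Z(\delta)\le Q_K(\delta)\le\omega$. Both sides of \eqref{eq.path} vanish.
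\item If it touches $K$, then $Q_K(\delta)\ge K-\omega$ and $q+Z(\delta)=Q_K(\delta)+U(\delta)$. Since $f$ has slope $a$ on $[K-\varepsilon,\infty)$, \eqref{eq.path} follows.
\end{itemize}
On $\{\omega\ge\varepsilon\}$ the two sides of \eqref{eq.path} differ by at most $C(L(1)+U(1))$. By Lemma \ref{l.basic} and the Cauchy--Schwarz inequality, this event contributes $o(\delta)$ to the expectation. Stationarity gives $\E{f(Q_K(\delta))}=\E{f(q)}$ and $\E{U(\delta)}=\delta\ell(K)$. Hence
\begin{equation}\label{eq.first}
\Delta(\delta)=a\,\ell(K)\,\delta+o(\delta),\qquad\delta\downarrow0 .
\end{equation}

\noindent\underline{\it Integration by parts.}
Let $N$ be standard normal and independent of $X$. Put
\[
\zeta_\lambda=\lambda Z(\delta)+\sqrt{\lambda(1-\lambda)}\,\sigma(\delta)N,\qquad G(\lambda)=\E{f(q+\zeta_\lambda)},\qquad\lambda\in[0,1].
\]
Then $G$ is continuous and $\Delta(\delta)=G(1)-G(0)$. For $\lambda\in(0,1)$, we differentiate and integrate by parts in $N$ to get
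\begin{equation}\label{eq.G}
G'(\lambda)=\E{(X(\delta)-c\delta)f'(q+\zeta_\lambda)}+\big(\tfrac12-\lambda\big)\sigma^2(\delta)\,\E{\phi(q+\zeta_\lambda)}.
\end{equation}
Let $d_\delta(s)=\sigma^2(s+\delta)-\sigma^2(s)$. By {\bf AII},
\begin{equation}\label{eq.d}
|d_\delta(s)|\le C(1+s),\qquad|d_\delta(s)|\le C\delta\,(s^{-1}+s),\qquad s>0,
\end{equation}
with $C$ independent of $\delta$. The function
\[
h(s)=\mathrm{Cov}(Y_c(s),X(\delta))=\tfrac12\big(d_\delta(s)-\sigma^2(\delta)\big)
\]
is continuous, with $h(0)=0$ and $h(s)=o(s)$ as $s\to\infty$. Write $Y_c=Y^\perp+hX(\delta)/\sigma^2(\delta)$, where $Y^\perp$ is independent of $X(\delta)$.

Given $(Y^\perp,N)$, the variable $f'(q+\zeta_\lambda)$ is a bounded function of $X(\delta)$, which is locally Lipschitz by \eqref{eq.lip}. By Lemma \ref{l.der} and Fubini's theorem, its derivative equals
\[
\phi(q+\zeta_\lambda)\big(h(\tau)/\sigma^2(\delta)+\lambda\big)
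\]
almost everywhere. This is integrable, because $\tau\le S_c$. One-dimensional Gaussian integration by parts gives
\[
\E{X(\delta)f'(q+\zeta_\lambda)}=\E{\phi(q+\zeta_\lambda)\big(h(\tau)+\lambda\sigma^2(\delta)\big)}.
\]
When we insert this into \eqref{eq.G}, all terms containing $\sigma^2(\delta)$ cancel; this is the purpose of $N$. We arrive at
\begin{equation}\label{eq.second}
\frac{\Delta(\delta)}\delta=\int_0^1\E{\frac12\,\phi(q+\zeta_\lambda)\,\frac{d_\delta(\tau)}\delta-c\,f'(q+\zeta_\lambda)}d\lambda .
\end{equation}

\noindent\underline{\it Passage to the limit.}
Let $\delta\downarrow0$. We have $|\zeta_\lambda|\le\zeta:=|Z(\delta)|+\sigma(\delta)|N|$, where $\zeta\to0$ a.s. and $\pk{\zeta>\varepsilon/2}=O(\delta^k)$ for every $k$. The second term in \eqref{eq.second} therefore tends to $-c\,\E{f'(q)}$.

In the first term, the event $\{\zeta>\varepsilon/2\}$ contributes $o(1)$, by the first bound in \eqref{eq.d} and the Cauchy--Schwarz inequality. On its complement, $\phi(q+\zeta_\lambda)$ vanishes outside the event $E=\{\varepsilon/2\le q\le K-\varepsilon/2\}$. On $E$ we have $|Y_c(\tau)|\ge\varepsilon/2$, by Lemma \ref{l.der} i). Hence
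\[
\pk{E\cap\{\tau\le t\}}\le\pk{\|X\|_t+ct\ge\varepsilon/2}=O(t^k),\qquad t\downarrow0,
\]
for every $k$, and so $(\tau^{-1}+\tau)\mathbf 1_E$ is integrable. By the second bound in \eqref{eq.d} and dominated convergence, the first term tends to $\frac12\E{\phi(q)\dv(\tau)}$.

Comparing with \eqref{eq.first}, we obtain
\[
\E{\phi(q)\dv(\tau)}=2c\,\E{f'(q)}+2a\,\ell(K).
\]
This is \eqref{eq.bal}, because $\E{f'(q)}=\int_0^K\phi(u)\pk{q>u}du$.\QED

\subsection{Proof of Theorem \ref{t.convex}}
Let $w$ and $V$ be as in Remark \ref{r.maj}; under {\bf C1} take $w=\dv$. By monotone convergence we may assume that $I$ is compact. Let $t_0\in I$ minimize $b/\sqrt V$, and call the minimum $\mu$. Take $\theta=\mu/\sqrt{V(t_0)}$ in \eqref{eq.curve}. Then $t\mapsto u_{t_0}+c_{t_0}t$ is the tangent of $\mu\sqrt V$ at $t_0$.

This line lies below $b$ on $I$. Indeed, for $t\in I$, $\lambda\in(0,1]$ and $t_\lambda=t_0+\lambda(t-t_0)$, convexity gives
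\[
b(t)-b(t_0)\ge\frac{b(t_\lambda)-b(t_0)}\lambda\ge\mu\,\frac{\sqrt{V(t_\lambda)}-\sqrt{V(t_0)}}\lambda ,
\]
and the right-hand side tends to $c_{t_0}(t-t_0)$ as $\lambda\downarrow0$. Case (a) of Lemma \ref{l.key}, with $K=\infty$ and $r=0$, now yields
\[
\pk{X(t)>b(t)\text{ for some }t\in I}\le\pk{Q_{\infty,c_{t_0}}(0)>u_{t_0}}\le e^{-\theta^2V(t_0)/2}=e^{-\mu^2/2}.
\]
\QED

\subsection{Proof of Theorem \ref{t.main}}
We have $\widehat\pi(u)=\pk{X(t)>u+ct\text{ for some }t>0}$. The upper bound in i) is thus Theorem \ref{t.convex} with $b(t)=u+ct$. The lower bound follows by considering only the time $t$ that minimizes $m(u,t)$.

For ii), let $w=\dv$ and $V=\sigma^2$, and let $t_0$ minimize $(u+ct)^2/V(t)$ over $t>0$. Then $2cV(t_0)=(u+ct_0)w(t_0)$, and in particular $w(t_0)>0$. With $\theta=(u+ct_0)/V(t_0)$, the curve \eqref{eq.curve} satisfies
\begin{equation}\label{eq.end}
u_{t_0}=u,\qquad c_{t_0}=c,\qquad\theta^2V(t_0)=\min_{t>0}\frac{(u+ct)^2}{V(t)} .
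\end{equation}
Case (b) of Lemma \ref{l.key} with $K=\infty$ gives $F(t_0)\ge1$, which is the claim.\QED

\subsection{Proof of Corollary \ref{c.fbm}}
Here $m(u)=c^Hu^{1-H}/\kappa$. By self-similarity, $\widehat\pi(u)$ depends on $(u,c)$ only through this number. With $w=\dv$, the curve \eqref{eq.curve} is
\[
u_t=\theta(1-H)t^{2H},\qquad c_t=\theta Ht^{2H-1}.
\]
Along it, $c_t^Hu_t^{1-H}/\kappa=\theta t^H=\theta\sigma(t)$, which increases from $0$ to $\infty$. So the first assertion is Lemma \ref{l.key} with $K=\infty$ and $t_0$ arbitrary. The moment bounds follow by integrating the tail bounds against $pu^{p-1}du$.\QED

\subsection{Proof of Proposition \ref{p.cex}}
The function $S(\lambda)=4+2\int_1^2\cos(\lambda s)ds$ is at least $2$. Hence
\[
\sigma^2(t)=\frac1{2\pi}\int_{\mathbb R}\frac{|e^{i\lambda t}-1|^2}{\lambda^2}S(\lambda)\,d\lambda=
\begin{cases}4t,&0\le t\le1,\\ (1+t)^2,&1\le t\le2,\\ 6t-3,&t\ge2,\end{cases}
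\]
is the variance function of a Gaussian process with stationary increments. It is convex and satisfies {\bf AI--AII}. Since $\sigma(t)\le1+t$, with equality on $[1,2]$, we have $m(u)=c$ when $u=c$.

On $[1,2]$ the process $\overline X(t)=X(t)/(1+t)$ has unit variance, and
\[
1-\mathrm{Corr}(\overline X(s),\overline X(t))=\frac{4|t-s|-(t-s)^2}{2(1+s)(1+t)} .
\]
This is positive for $s\ne t$. It equals $a(t)|t-s|(1+o(1))$ uniformly as $|t-s|\to0$, where $a(t)=2(1+t)^{-2}$. For such a locally stationary process, $\pk{\sup_{[1,2]}\overline X>y}\sim y^2\Psi(y)\int_1^2a(t)dt$ as $y\to\infty$; see \cite{Hus90} or \cite[Theorem 7.1]{Pit96}. The integral equals $1/3$. For $u=c$ we get
\[
\widehat\pi(u)\,e^{m^2(u)/2}\ge\pk{\sup_{[1,2]}\overline X>c}e^{c^2/2}\sim\frac{c}{3\sqrt{2\pi}},\qquad c\to\infty .
\]
\QED

\subsection{Proof of Theorem \ref{t.loss}}
For the upper bound in i), let $w$ be as in Remark \ref{r.maj}. For ii), let $w=\dv$. Choose $t_0$ and $\theta$ as in \eqref{eq.end}, with $u=K$. Put $J=\theta^2V(t_0)/2$, which equals $m^2(K)/2$ when $w=\dv$. Then $r=\ell(K)/c$ in Lemma \ref{l.key}. Moreover, $u_t<K$ for all $t<t_0$. This holds in case (a) because $u_t$ is convex with $u_{0+}=0$, and in case (b) because $u_t$ is strictly increasing.

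\smallskip
\noindent$\diamond$ \underline{Case i).}
Lemma \ref{l.key} gives $re^{\theta^2V(t)/2}\le F(t)\le1+r$ for $t<t_0$. Letting $t\uparrow t_0$ we get $r(e^J-1)\le1$, which is the upper bound.

For the lower bound, let $t$ minimize $m(K,t)$. By \eqref{eq.sk}, $U(t)\ge(X(t)-ct-K)^+$. Taking expectations gives $t\,\ell(K)\ge\sigma(t)\E{(N-m(K))^+}$. It remains to note that $\sigma(t)m(K)=K+ct\ge ct$.

\smallskip
\noindent$\diamond$ \underline{Case ii).}
Here $c_t\ge c$, so $Q_{K,c_t}(0)\le Q_{K,c}(0)$. Lemma \ref{l.key} gives, for $t<t_0$,
\[
1+r\le\big(\pk{Q_{K,c}(0)>u_t}+r\big)e^{J}.
\]
As $t\uparrow t_0$ the probability tends to $\pk{Q_{K,c}(0)=K}$, which is zero by Lemma \ref{l.slep}. Hence $r(e^J-1)\ge1$.\QED

\subsection{Proofs of Corollary \ref{c.trans} and Proposition \ref{p.conv}}
Put $Y(t)=X(T)-X(T-t)-ct$ for $t\ge0$. This process has the same law as $X(t)-ct$. With $M=\sup_{[0,T]}Y\ge0$, formulas \eqref{eq.Q} and \eqref{eq.Qs} become
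\[
Q(T)=\max\big(M,\ x+Y(T)\big),\qquad Q^*(T)=\max\Big(M,\ \sup_{t\ge T}Y(t)\Big).
\]
Theorem \ref{t.convex} with $I=(0,T]$ gives $\pk{M>u}\le e^{-m_T^2/2}$. Clearly $\pk{M>u}\ge\Psi(m_T)$. Corollary \ref{c.trans} follows.

If $x+Y(T)\le0$ and $\sup_{t\ge T}Y(t)\le0$, then $Q(T)=Q^*(T)$, and the two queues agree from time $T$ on. For $x=0$ the first condition is implied by the second. Under {\bf C1} we have $2\sigma^2(t)\ge t\,\dv(t)$, so $t/\sigma(t)$ is nondecreasing. Theorem \ref{t.convex} with $I=[T,\infty)$ and $b(t)=ct$ then proves Proposition \ref{p.conv} i).

Finally, $0\le\widehat\pi(u)-\pi_{0,T}(u)\le\pk{\sup_{t\ge T}Y(t)>u}$. Theorem \ref{t.convex} with $I=[T,\infty)$ and $b(t)=u+ct$ proves ii).\QED

\end{document}
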